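\documentclass[aps,pra,twocolumn,floatfix,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Testing Whether Gravity Is Quantum at Any Decoherence Rate: The Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The disturbance caused by measuring the gravity of a spatial superposition survives any finite decoherence rate $\Gamma$. However, it fades as $\Gamma^{-2}$, and a classical mediator that measures and feeds back can reproduce it. We describe a multi-arm interferometric test that keeps the disturbance at nearly full size and excludes all such mediators device independently. Given ideal local control and decoherence by momentum kicks with Gaussian tails, the test takes a time $\Gamma^{[4\ln(d/2a)+o(1)]/\ln\ln\Gamma}$, where $a$ is the radius of the interferometers and $d$ their separation. This grows more slowly than any power of $\Gamma$. We prove that no adaptive strategy improves the exponent. For white force noise above the classical-simulation threshold we find the optimal time up to a constant factor. At fixed noise strength the best entanglement rate falls as $d^{-7}$, which closes a recently posed gap between $d^{-4}$ and $d^{-7}$.
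\end{abstract}
\maketitle

{\em Introduction:} Two masses that become entangled through gravity cannot have interacted by local operations and classical communication (LOCC) \cite{bose,marletto}. With two arms per mass, this test fails once decoherence outpaces the gravitational phase. Hanif {\em et al.} \cite{hanif} therefore proposed to look for the disturbance that a gravitational measurement causes on its source. They found that the nondisturbance condition (NDC) is violated by $\frac12e^{-\Gamma t}\sin^2\Delta\phi$, which is nonzero for any finite $\Gamma$.

That result has two limitations. Since $\Delta\phi\propto t$, the largest violation is of order $\Gamma^{-2}$. Resolving it takes of order $\Gamma^4$ runs of length $1/\Gamma$. Moreover, the violation does not exclude LOCC. A mediator that measures the arm of each probe, and applies the corresponding phase to the source, gives exactly the same source statistics (Ref.~\cite{streltsov} makes a similar point about revivals). Feng and Vedral \cite{feng} obtain a signal of order $\Gamma^{-1}$, for restricted classical models and independently calibrated noise.

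The strongest results so far use error correction. Wang, Pedernales and Plenio \cite{wang} showed that local codes recover gravitational entanglement under Gaussian localization noise of any strength. Panwar and Chaturvedi \cite{pc} approach a perfect Bell pair under such noise at fixed geometry, at the price of longer interaction times. To our knowledge, the least possible price has not been determined. For white force noise above a threshold, Ref.~\cite{pc} places the best entanglement rate between $d^{-7}$ and $d^{-4}$, and singles out this gap as its main open question.

Here we settle both problems. The main new ingredient is a limit on {\em all} strategies that tightens as the noise grows, together with protocols that meet it.

{\em Schematics:} A source $A$ and a probe $B$ are confined to balls of radius $a$ whose centres are $d>2a$ apart. Each mass may occupy any finite set of pointlike arms in its ball. Put
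\begin{equation}
g_0=\frac{Gm_Am_B}{\hbar d},\qquad u=\frac ad .
\end{equation}
While the arms are held in place,
\begin{equation}
\dot\rho=\mathcal L\rho=-i[H,\rho]+(\mathcal N_A+\mathcal N_B)\rho ,
\label{master}
\end{equation}
where $\hbar H$ is the full Newtonian energy. With $\D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the noise on each mass is one of
\begin{align}
\mathcal N&=\Gamma\int d^3k\,\mu(\kk)\,\D[e^{i\kk\cdot\x}]&&\text{(kicks)},\label{kicks}\\
\mathcal N&=2\Lambda\sum\nolimits_{i=1}^3\D[x_i]&&\text{(white force)}.\label{force}
\end{align}
We say that the probability density $\mu$ has {\em tails of order} $\nu\ge1$ if, for some $\ell,b,\mu_0>0$,
\begin{equation}
\int d^3k\,\mu(\kk)e^{(\ell|\kk|)^\nu}<\infty,\qquad
\mu(\kk)\ge\mu_0e^{-(b\ell|\kk|)^\nu}.
\label{tails}
\end{equation}
Gaussian localization \cite{grw} has $\nu=2$. So does isotropic scattering of a thermal gas, with $\mu\propto e^{-\ell_0^2k^2}/k$. Thermal emission and absorption, with $\mu\propto k/(e^{\ell_0k}-1)$, have $\nu=1$.

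A {\em strategy} starts from a separable state. It alternates the evolution (\ref{master}) with instantaneous LOCC, adaptively and on an arbitrarily fine time grid. It may use noiseless local memories of any finite size. Its duration is the interaction time summed over all runs, including discarded ones.

We call gravity {\em classical} if (\ref{master}) is replaced by any LOCC process, or a limit of such processes, with arbitrary classical memory. A test is {\em conclusive} if it returns ``nonclassical'' with probability at least $0.99$ under (\ref{master}) and at most $0.01$ under every classical model. We study two quantities:
\begin{itemize}
\item $T_*$, the infimum of the durations of conclusive tests;
\item $\C$, the best asymptotic yield of Bell pairs per unit duration.
\end{itemize}

{\em Interferometric setup:} Fix an integer $r\ge1$ and let $n=2r-1$. Each mass is split over the vertices of a regular $2n$-gon of radius $a$, in a plane containing both centres. The uniform superpositions of the even and of the odd vertices replace the two arms of Ref.~\cite{hanif}. They span a qubit with Pauli operators $X,Y,Z$. This is a rotor code \cite{gkp,jain}, and $r=2$ is the hexagon of Ref.~\cite{pc}.

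At short intervals, each laboratory measures the discrete angular momentum of its mass modulo $n$ and resets it to zero. In the limit of frequent resets, the two qubits couple through $-g_nZ_AZ_B$ and each dephases at a rate $\Gamma_n$. Appendix~\ref{code} shows that
\begin{equation}
g_n\ge\frac{g_0(2u)^{2n}}{3n},\qquad
\Gamma_n\le2\Gamma\,\frac{\langle(a|\kk|)^{2r}\rangle_\mu}{(r!)^2}.
\label{rates}
\end{equation}
For $\nu>1$ the second bound falls faster than exponentially in $r$. Hence, for every $\Gamma$, some $r$ gives $\Gamma_n\le g_n/20$.

Prepare $\ket+\ket+$, wait for $t=\pi/4g_n$, and let $\eta=e^{-\Gamma_nt}>0.96$. The probability of $X_A=+1$ is $(1+\eta)/2$ without the probe and $1/2$ with it. The NDC violation is therefore
\begin{equation}
V=\eta/2>0.48\qquad\text{for every }\Gamma .
\label{ndc}
\end{equation}

To exclude LOCC, we give the probe two readouts. Reading $Y_B$ reveals $Z_A$, and so completes a measurement of the source's gravity. Reading $Z_B$ erases that record and restores the source's fringes, conditionally on the outcome. The source is read along $-(Z_A\pm Y_A)/\sqrt2$. These settings give the Clauser-Horne-Shimony-Holt (CHSH) value
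\begin{equation}
S=2\sqrt2\,\eta>2.7,
\label{chsh}
\end{equation}
whereas classical gravity gives $S\le2$. A fixed number of runs is thus conclusive. As in other gravitational Bell tests \cite{kent}, the devices need not be trusted. One assumes initial separability, no other quantum link between the laboratories, free settings, and no signalling during readout.

{\em How long must the test take?:} Larger polygons resist noise better but couple more weakly. The best compromise gives the upper bounds below, and the lower bounds hold for every strategy.

\begin{theorem}\label{t1}
Consider kicks with tails of order $\nu$. Let $\Xi$ denote either $g_0T_*$ or $g_0/\C$, and let $L=\ln(\Gamma/g_0)\to\infty$ with everything else fixed. If $\nu>1$, then
\begin{equation}
\ln\Xi=\left[\frac{2\nu}{\nu-1}\ln\frac d{2a}+o(1)\right]\frac L{\ln L}.
\label{law}
\end{equation}
If $\nu=1$, there is a constant $K$, depending only on $d/a$ and $b$, such that for $\ell>Ka$
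\begin{equation}
\frac{2\ln(d/2a)}{\ln(K\ell/a)}-o(1)\le\frac{\ln\Xi}L\le\frac{2\ln(d/2a)}{\ln(\ell/Ka)}+o(1).
\label{power}
\end{equation}
\end{theorem}

For Gaussian tails, the time $\Gamma^3$ of the two-arm disturbance test is replaced by $\Gamma^{o(1)}$, and all LOCC models are now excluded. For thermal photons a power of $\Gamma$ is unavoidable. The ratio of the two exponents in (\ref{power}) tends to one as $\ell/a\to\infty$.

{\em Why no strategy is faster:} Suppose that the noise on $A$ contains a term $\gamma\D[M]$, with $M$ a real function of position. This term can be realized by classical flashes that occur at the rate $\gamma M(\x)^2$. Let each flash trigger the unitary $e^{-iwf(\y)/\gamma}$ on $B$, where $|M|,|f|\le1$. This LOCC process imitates the interaction $wM(\x)^2f(\y)$. Appendix~\ref{converse} shows that no experiment can expose the imitation in a time much shorter than $\gamma/w^2$. It also shows that the true interaction then entangles at a rate of order $w^2/\gamma$ at most, up to logarithms.

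Every monomial of degree at most $2r$ is a difference of two squares of polynomials of degree at most $r$. Noise that is strong enough to supply flashes of degree $r$ therefore hides every multipole of the Newtonian interaction up to order $2r$. What remains has size $g_0(2u)^{4r}$, the same exponential order as the coupling of the polygon.

Sourcing gravity by flashes is an idea of Tilloy \cite{tilloy}. The comparison of Kraus representations comes from noisy metrology \cite{dcs,zhou}. Reading a moment of order $2r$ from a mode of order $r$ parallels Tsang's superresolution imaging \cite{tsang}.

{\em White force noise:} Let $\Lambda_c=Gm_Am_B/\hbar d^3$ and $\lambda=\Lambda/\Lambda_c$. For $\lambda\ge1$ the bilinear part of gravity, together with the noise, is LOCC \cite{ktm}. In this regime Ref.~\cite{pc} proves $g_0u^6\lesssim\C\lesssim g_0u^3$. The same two ingredients as above give the true behaviour.

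\begin{theorem}\label{t2}
Fix $\lambda_0>1$. For the noise (\ref{force}) with $\lambda\ge\lambda_0$ and $u\le1/4$,
\begin{gather}
\frac1{g_0T_*}\asymp u^6+\frac{u^4}\lambda,\label{twoterm}\\
u^6+\frac{u^4}\lambda\lesssim\frac{\C}{g_0}\lesssim u^6+\frac{u^4}\lambda\ln^2\frac\lambda u,\label{twotermC}
\end{gather}
with constants depending only on $\lambda_0$. If $d\to\infty$ at fixed $\Lambda>0$, $a$ and masses, then
\begin{equation}
\frac{295}{32}\le\frac{\C}{\beta g_0u^6}\le\frac{500}{49}+o(1).
\label{const}
\end{equation}
Here $\beta=1.9123\ldots$ is the entangling capacity of $Z\otimes Z$ \cite{dur,childs}.
\end{theorem}

At fixed noise, therefore, $\C\asymp d^{-7}$. The lower value in (\ref{const}) is the hexagon rate of Ref.~\cite{pc}, where it was shown to be within $10\%$ of the best {\em exact code}. Equation (\ref{const}) shows that it is within $10\%$ of the best {\em strategy}.

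For $\lambda_0\le\lambda\ll u^{-2}$ the second term dominates, and exact codes are not optimal. This term is reached by detecting errors on one mass and filtering the surviving runs. It confirms the suggestion in Ref.~\cite{pc} that detection might outperform correction.

{\em Parameter regimes:} The protocols assume ideal and fast control, so they establish limits of principle. Theorem~\ref{t1} is asymptotic, and its proof needs $r^{1-1/\nu}\gg a/\ell$. For a gas, $\ell$ is of atomic size, which puts this regime far beyond laboratory parameters. For photons at $1$\,K, $\ell_0\approx2.3$\,mm exceeds the usual superposition sizes. Equations (\ref{twoterm}) and (\ref{twotermC}) are not asymptotic.

The lower bounds on $T_*$ also hold if arbitrary joint quantum operations are allowed between the waiting intervals. They cover tests that generate no entanglement \cite{lami}. They do not cover tests which assume that the noise plays no part in mediating gravity \cite{feng}, since these exclude fewer models.

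{\em Conclusions:} Under kicks with tails of order $\nu>1$, a measurement of gravity can produce a nearly full NDC violation, together with a Bell violation, at any decoherence rate. We have found the optimal growth of the time this takes, and the corresponding law for white force noise. Still open are the exact exponent for $\nu=1$, the limit $\lambda\to1$, the logarithm in (\ref{twotermC}), and the last $10\%$ in (\ref{const}).

\begin{thebibliography}{99}
\bibitem{bose} S. Bose {\em et al.}, Phys. Rev. Lett. {\bf 119}, 240401 (2017).
\bibitem{marletto} C. Marletto and V. Vedral, Phys. Rev. Lett. {\bf 119}, 240402 (2017).
\bibitem{hanif} F. Hanif, D. Das, J. Halliwell, D. Home, A. Mazumdar, H. Ulbricht, and S. Bose, Phys. Rev. Lett. {\bf 133}, 180201 (2024), arXiv:2307.08133.
\bibitem{streltsov} K. Streltsov, J. S. Pedernales, and M. B. Plenio, arXiv:2111.04570.
\bibitem{feng} T. Feng and V. Vedral, arXiv:2611.12229.
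\bibitem{wang} Y.-X. Wang, J. S. Pedernales, and M. B. Plenio, arXiv:2611.05044.
\bibitem{pc} E. Panwar and A. Chaturvedi, arXiv:2611.21546.
\bibitem{grw} G. C. Ghirardi, A. Rimini, and T. Weber, Phys. Rev. D {\bf 34}, 470 (1986).
\bibitem{gkp} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A {\bf 64}, 012310 (2001).
\bibitem{jain} S. P. Jain, J. T. Iosue, A. Barg, and V. V. Albert, Nat. Phys. {\bf 20}, 1300 (2024).
\bibitem{kent} A. Kent and D. Pital\'ua-Garc\'ia, Phys. Rev. D {\bf 104}, 126030 (2021).
\bibitem{tilloy} A. Tilloy, Phys. Rev. D {\bf 97}, 021502 (2018).
\bibitem{dcs} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Phys. Rev. X {\bf 7}, 041009 (2017).
\bibitem{zhou} S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. {\bf 9}, 78 (2018).
\bibitem{tsang} M. Tsang, New J. Phys. {\bf 19}, 023054 (2017).
\bibitem{ktm} D. Kafri, J. M. Taylor, and G. J. Milburn, New J. Phys. {\bf 16}, 065020 (2014).
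\bibitem{dur} W. D\"ur, G. Vidal, J. I. Cirac, N. Linden, and S. Popescu, Phys. Rev. Lett. {\bf 87}, 137901 (2001).
\bibitem{childs} A. M. Childs, D. W. Leung, F. Verstraete, and G. Vidal, Quantum Inf. Comput. {\bf 3}, 97 (2003).
\bibitem{lami} L. Lami, J. S. Pedernales, and M. B. Plenio, Phys. Rev. X {\bf 14}, 021022 (2024).
\bibitem{bdsw} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A {\bf 54}, 3824 (1996).
\bibitem{sim} K. Van Acoleyen, M. Mari\"en, and F. Verstraete, Phys. Rev. Lett. {\bf 111}, 170501 (2013).
\bibitem{nielsen} M. A. Nielsen, Phys. Rev. A {\bf 61}, 064301 (2000).
\bibitem{bbps} C. H. Bennett, H. J. Bernstein, S. Popescu, and B. Schumacher, Phys. Rev. A {\bf 53}, 2046 (1996).
\end{thebibliography}

\onecolumngrid
\appendix

\section{Expanding the Newtonian interaction}\label{expand}

In the appendices we set $\hbar=a=1$ and $q=2u<1$. Measure $\x$ and $\y$ from the two centres, with $x_3$ and $y_3$ each pointing towards the other mass. The squared separation is $(d-x_3-y_3)^2+|\x_\perp-\y_\perp|^2$. Define
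\[
\zeta(\x)=x_3+i(x_1\cos\varphi+x_2\sin\varphi),\qquad|\zeta|\le1,
\]
and let $\langle\cdot\rangle$ be the average over $\varphi$. Laplace's integral $(s^2+v^2)^{-1/2}=\langle(s-iv\cos\varphi)^{-1}\rangle$, valid for $s>0$, gives $H=-g_0\langle[1-u\zeta(\x)-u\bar\zeta(\y)]^{-1}\rangle$. Hence
\begin{equation}
H=\sum_{j,l\ge0}H_{jl},\qquad H_{jl}=-h_{jl}\langle\zeta(\x)^j\bar\zeta(\y)^l\rangle,\qquad
h_{jl}=g_0\binom{j+l}ju^{j+l},\qquad\sum_{j+l\ge N}h_{jl}=\frac{g_0q^N}{1-q}.
\label{multi}
\end{equation}
Each $H_{jl}$ is real, because $\varphi\to\varphi+\pi$ conjugates $\zeta$.

For a real function $W(\x,\y)$, consider the real representations $W=\int A_\xi(\x)B_\xi(\y)\,d\xi$ with $\int A_\xi^2\,d\xi\le Q_A^2$ and $\int B_\xi^2\,d\xi\le Q_B^2$ on the balls. Let $\|W\|_\times$ be the infimum of $Q_AQ_B$. This factorization norm dominates the operator norm, and $\|H_{jl}\|_\times\le h_{jl}$. We use the following known bound, in the form given in the Methods of Ref.~\cite{pc}. Under the Hamiltonian $W$, the entanglement entropy $E$ of any pure state, memories included, obeys
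\begin{equation}
|dE/dt|\le\beta\|W\|_\times\qquad\text{(in bits)}.
\label{sie}
\end{equation}

\begin{lemma}\label{squares}
Let $I$ be a set of pairs $(j,l)$ with $\min(j,l)\le2r$. Let $J=4\binom{2r+3}3$ and $w\ge9^r\sum_Ih_{jl}$. Then
\[
\sum_IH_{jl}=\sum_{s=1}^JwM_s^2f_s .
\]
Here $M_s$ is half the sum or difference of two monomials of degree at most $r$ in the position of one mass. The factor $f_s$ is a real function of the position of the other mass, with $|f_s|\le1$.
\end{lemma}

\begin{proof}
Expand the terms with $j\le l$ in monomials $\x^\alpha$ with $|\alpha|\le2r$. There are $\binom{2r+3}3$ such monomials. The coefficients of $\zeta^j$ have modulus at most $3^j\le9^r$, so each monomial multiplies a real function of $\y$ bounded by $w$. Write $\alpha=\alpha'+\alpha''$ with $|\alpha'|,|\alpha''|\le r$. Then $\x^\alpha=M_+^2-M_-^2$, where $M_\pm=(\x^{\alpha'}\pm\x^{\alpha''})/2$. For $j>l$, exchange the masses.
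\end{proof}

\section{Deriving the signal of the polygon interferometers}\label{code}

Place the arms at $\x_p=(\sin\vartheta_p,0,\cos\vartheta_p)$, where $\vartheta_p=\pi p/n$ and $p=0,\dots,2n-1$, and likewise for $\y$. For $z\in\{0,1\}$ define
\[
\ket{z,m}=\frac1{\sqrt n}\sum_{p\equiv z\ ({\rm mod}\ 2)}e^{im\vartheta_p}\ket{\x_p}.
\]
The code states are $\ket{z,0}$. For $n=2r-1$, the states with $|m|<r$ form an orthonormal basis, which we regard as a product basis $\ket z\ket m$. The reset $\mathcal R$ discards the second factor of each mass and replaces it by $\ket0$.

All spaces are finite dimensional, so on code states $(\mathcal Re^{t\mathcal L/N})^N\to e^{t\mathcal R\mathcal L}$ as $N\to\infty$. The numerical inequalities used for the test are strict, so a finite $N$ suffices. We now compute $\mathcal R\mathcal L$.

\subsection{Coupling}

The Hamiltonian part of $\mathcal{RL}$ is generated by the projection of $H$ onto the code. This projection is diagonal in $z_A,z_B$. After known one-body phases are compensated, it equals $-g_nZ_AZ_B$, with
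\begin{equation}
g_n=\sum_{j,l}h_{jl}\big\langle\omega^{(n)}_j\omega^{(n)}_l\big\rangle,\qquad
\omega^{(n)}_j=\frac1{2n}\sum_p(-1)^p\zeta(\x_p)^j .
\label{coupling}
\end{equation}
On the circle, $\zeta=\cos^2(\varphi/2)e^{i\vartheta}+\sin^2(\varphi/2)e^{-i\vartheta}$. The alternating sum selects the harmonics of $\zeta^j$ that are congruent to $n$ modulo $2n$, and all their coefficients are nonnegative. For every $n\ge1$, even or odd, it follows that
\begin{equation}
0\le\omega_j^{(n)}\le1,\qquad\omega_j^{(n)}=0\ \text{ for }j<n,\qquad
\omega_n^{(n)}=\cos^{2n}(\varphi/2)+\sin^{2n}(\varphi/2).
\label{omega}
\end{equation}
Keep only $j=l=n$ in (\ref{coupling}). Using $\langle\cos^{4n}(\varphi/2)\rangle=\binom{4n}{2n}4^{-2n}$ and $\binom{2n}n\ge4^n/(2\sqrt n)$, we obtain
\[
g_n\ge g_0\binom{2n}nu^{2n}\cdot2\binom{4n}{2n}4^{-2n}\ge\frac{g_0q^{2n}}{3n}.
\]
For $n=3$, $\omega^{(3)}_3=(1+3\cos^2\varphi)/4$ has mean square $59/128$. This recovers $g_3\ge\frac{295}{32}g_0u^6$ \cite{pc}.

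\subsection{Dephasing}

On the circle, a polynomial of degree less than $r$ contains only harmonics $|m|<r$. It therefore maps $\ket{z,0}$ to $\ket z\ket\chi$, with $\chi$ independent of $z$. A kick maps $\ket{z,0}$ to $\ket z\ket{\chi_z}$ with $\|\chi_z\|=1$. The kick differs from its Taylor polynomial of degree $r-1$ by at most $\epsilon=|\kk|^r/r!$. Hence $\|\chi_0-\chi_1\|\le2\epsilon$, and
\[
1-\mathrm{Re}\braket{\chi_1|\chi_0}=\tfrac12\|\chi_0-\chi_1\|^2\le2\epsilon^2 .
\]
A kick followed by the reset multiplies the qubit coherence by $\braket{\chi_1|\chi_0}$. After averaging over $\mu$, the imaginary part gives another known one-body phase. The real part gives the bound on $\Gamma_n$ in (\ref{rates}).

For the noise (\ref{force}) and $r\ge2$, we have $x_i\ket{z,0}=\ket z\ket\chi$ and $\braket{z,0|x_i^2|z,0}=\|\chi\|^2$, with $\chi$ independent of $z$. Thus $\mathcal R\D[x_i]$ vanishes on code states, and $\Gamma_n=0$.

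\subsection{Statistics}\label{stats}

At $t=\pi/4g_n$ the state is $(\ket{++}+i\ket{--})/\sqrt2$, with independent phase flips of probability $(1-\eta)/2$. In this state $X_A$ has mean zero, while $Z_AY_B$ and $Y_AZ_B$ both have mean $-\eta$. If $\Gamma_n\le g_n/20$, then $\eta\ge e^{-\pi/80}>0.96$. This gives (\ref{ndc}) and (\ref{chsh}).

Any value $S>2.64$ wins the CHSH game with probability $\frac12+\frac S8>0.83$. In a classical model the state remains separable when conditioned on the whole classical past, including any herald obtained before the settings are chosen. Each round is then won with conditional probability at most $3/4$. Play $2000$ rounds and return ``nonclassical'' if more than $79\%$ are won. By the Azuma-Hoeffding inequality, both error probabilities are at most $e^{-6.4}<0.002$.

The hashing protocol \cite{bdsw} distils $1-S(\rho)$ Bell pairs per copy from a Bell-diagonal state of entropy $S(\rho)$ bits. Here this yield exceeds $0.7$. Consequently
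\begin{equation}
\Gamma_n\le g_n/20\quad\Longrightarrow\quad1/T_*\gtrsim g_n\ \text{ and }\ \C\gtrsim g_n,
\label{achieve}
\end{equation}
with absolute constants.

\section{Deriving the limit on all strategies}\label{converse}

\begin{lemma}\label{main}
Suppose that
\begin{equation}
\mathcal L=\mathcal L_0-i[W,\cdot]+\sum_{s=1}^J\Big(-i[wM_s^2f_s,\cdot]+\gamma\,\mathbb E\,\D[U_sM_s]\Big),\qquad w,\gamma>0,
\label{split}
\end{equation}
where $e^{t\mathcal L_0}$ is a limit of LOCC channels. Here $M_s$ and $f_s$ are real functions of the positions of opposite masses, with $|M_s|,|f_s|\le1$. The average $\mathbb E$ is over a random unitary $U_s$ on the side of $M_s$. Then
\begin{align}
\frac{0.8}{T_*}&\le\|W\|_\times+\frac{Jw^2}{2\gamma},\label{convT}\\
\C&\le\beta\|W\|_\times+22\,\frac{Jw^2}\gamma\Big(1+\ln^2\frac\gamma w\Big).\label{convC}
\end{align}
\end{lemma}

To prove this, fix a strategy of duration $T$. Divide its waiting intervals into steps $dt$, and within each step apply the pieces of (\ref{split}) in turn. For one summand and one value of $U$, use the Kraus operators
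\begin{equation}
E_0=e^{-iwM^2f\,dt}\sqrt{1-\gamma M^2dt},\qquad E_1=\sqrt{\gamma\,dt}\,UM .
\label{kraus}
\end{equation}
All generators are bounded. The error is thus $O(dt^2)$ per step in diamond norm, and the total error vanishes as $dt\to0$.

\subsection{Duration of a conclusive test}

Define a classical model by keeping $\mathcal L_0$, deleting $W$, and replacing (\ref{kraus}) by
\[
E_0'=\sqrt{1-\gamma M^2dt},\qquad E_1'=\sqrt{\gamma\,dt}\,UM\,e^{-iwf/\gamma}.
\]
This is a measurement on one mass followed by a conditional unitary on the other. We have
\[
E_0'^\dagger E_0+E_1'^\dagger E_1=1-\Omega\,dt+O(dt^2),\qquad
\Omega=\gamma M^2\Big(1+\frac{iwf}\gamma-e^{iwf/\gamma}\Big),\qquad\|\Omega\|\le\frac{w^2}{2\gamma}.
\]

Purify the whole experiment under both hypotheses. The operations of the strategy, the choice of $U$ and the steps of $\mathcal L_0$ are common isometries, so they preserve the overlap of the two purifications. Up to $O(dt^2)$, each summand changes the overlap by at most $\|\Omega\|dt$, and $W$ changes it by at most $\|W\|dt$. In the limit, the final overlap has modulus at least $1-T(\|W\|+Jw^2/2\gamma)$.

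Let $P$ and $P'$ be the probabilities of the verdict ``nonclassical'' under the two hypotheses. The overlap is at most $\sqrt{PP'}+\sqrt{(1-P)(1-P')}$. For a conclusive test this is at most $0.2$, which proves (\ref{convT}). The argument did not use locality of the strategy's operations.

\subsection{Yield of entanglement}

We first bound a commutator of the kind that appears in small incremental mixing \cite{sim}. The point is that our bound vanishes with the trace norm of the perturbation.

\begin{lemma}\label{comm}
Let $\rho>0$ be a density matrix, let $-\rho\le\Delta\le\rho$, and put $\delta=\|\Delta\|_1$. Then $\delta\le1$ and $\|[\Delta,\ln\rho]\|_1\le2e\,\delta\ln(e/\delta)$.
\end{lemma}

\begin{proof}
Write $\Delta=\rho^{1/2}B\rho^{1/2}$ with $\|B\|\le1$. H\"older's inequality gives $\delta\le1$, and we may assume $\delta>0$. The entire function $F(z)=\rho^z\Delta\rho^{-z}$ is bounded on vertical strips. Its trace norm is $\delta$ on $\mathrm{Re}\,z=0$ and at most $1$ on $\mathrm{Re}\,z=\pm\frac12$. By the three-lines theorem, $\|F(z)\|_1\le\delta^{1-2|\mathrm{Re}\,z|}$ between these lines. Cauchy's estimate on a circle of radius $s\le\frac12$ gives $\|F'(0)\|_1\le\delta^{1-2s}/s$. Take $s=1/[2\ln(e/\delta)]$, for which $\delta^{-2s}\le e$.
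\end{proof}

Now follow the experiment as an ensemble of pure states by recording all Kraus outcomes. The strategy's operations do not increase the mean entanglement entropy. Neither do the steps of $\mathcal L_0$, which we replace by LOCC channels at an error $O(dt^2)$. The steps of $W$ are bounded by (\ref{sie}). It remains to treat (\ref{kraus}), for which we use natural logarithms.

Pad the two laboratories to equal dimension. Before the step, add $dt^2$ to every Schmidt amplitude of the current state $\psi$ and renormalize. Uniformly in $\psi$, this changes the state by $O(dt^2)$ and its entropy by $O(dt^2|\ln dt|)$. The reduced state $\rho$ on the side of $f$ now satisfies $\|\ln\rho\|=O(|\ln dt|)$.

Let $\sigma$ be the reduced operator of $M\ket\psi\!\bra\psi M$ on that side, and let $p=\tr\sigma$. Then $0\le\sigma\le\rho$. The unnormalized reduced states for the outcomes $1$ and $0$ are
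\[
\gamma\sigma\,dt\qquad\text{and}\qquad\rho-(\gamma\sigma+iw[f,\sigma])\,dt+O(dt^2).
\]
For each outcome use $S(\tau)=-\tr\tau\ln\rho-D(\tau\|\rho)$, where $D$ is the relative entropy. For the outcome $0$, drop the nonnegative $D$. The terms $\gamma\tr\sigma\ln\rho$ cancel, and the mean entropy increases by at most
\begin{equation}
\Big\{w\big|\tr([f,\sigma]\ln\rho)\big|-\gamma p\,D(\sigma/p\,\|\,\rho)\Big\}dt+O(dt^2|\ln dt|).
\label{balance}
\end{equation}
If $p=0$, the braces are read as zero.

Put $\Delta=\sigma-p\rho$ and $\delta=\|\Delta\|_1$. Then $-\rho\le\Delta\le\rho$ and $\tr([f,\sigma]\ln\rho)=\tr(f[\Delta,\ln\rho])$. Pinsker's inequality gives $pD\ge\delta^2/(2p)\ge\delta^2/2$. The tangent to the concave function $\delta\ln(e/\delta)$ at $\delta=w/\gamma$ gives $\delta\ln(e/\delta)\le w/\gamma+\delta\ln(\gamma/w)$. With Lemma~\ref{comm}, the braces in (\ref{balance}) are at most
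\[
\frac{2ew^2}\gamma+2ew\delta\ln\frac\gamma w-\frac{\gamma\delta^2}2\le2e^2\,\frac{w^2}\gamma\Big(1+\ln^2\frac\gamma w\Big).
\]
The conversion to bits uses $2e^2/\ln2<22$.

As $dt\to0$, the final ensemble average tends to the true output. The entanglement of formation is asymptotically continuous \cite{nielsen}. Its value on the output is therefore at most $T$ times the right side of (\ref{convC}). By the same continuity, $N$ Bell pairs with vanishing error require an entanglement of formation $N-o(N)$. This proves (\ref{convC}). Neither bound depends on the number of arms or on the size of the memories. \hfill$\square$

\section{Optimal time in the presence of momentum kicks}\label{kickproof}

We prove Theorem~\ref{t1}. Implied constants in this appendix are independent of $r$ and $\Gamma$. Put $\theta=r^{1/\nu-1}/\ell$. We claim that there is a constant $K=K(q,b,\nu)$ such that, for all sufficiently large $r$,
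\begin{align}
\Gamma/g_0\le(K\theta)^{-2r}\quad&\Longrightarrow\quad\Xi\lesssim r\,q^{-4r},\label{up}\\
\Gamma/g_0\ge(K/\theta)^{2r}\ \text{ and }\ \theta\le1/K\quad&\Longrightarrow\quad\Xi\gtrsim q^{-4r}.\label{down}
\end{align}

\subsection{The polygon attains (\ref{up})}

We have $\sup_{v\ge0}v^{2r}e^{-v^\nu}=(2r/e\nu)^{2r/\nu}\le r^{2r/\nu}$. The first condition in (\ref{tails}) then gives $\langle|\kk|^{2r}\rangle_\mu\lesssim\ell^{-2r}r^{2r/\nu}$. With $r!\ge(r/e)^r$, Eq.~(\ref{rates}) yields
\[
\Gamma_n\lesssim\Gamma(e\theta)^{2r}\le g_0(e/K)^{2r},\qquad g_n\gtrsim g_0q^{4r}/r .
\]
If $K>e/q^2$, then $\Gamma_n\le g_n/20$ for large $r$. Equation (\ref{achieve}) now gives (\ref{up}).

\subsection{Every strategy obeys (\ref{down})}

Apply Lemma~\ref{squares} to all pairs with $\min(j,l)\le2r$, taking $w_0=9^rg_0/(1-q)$. By (\ref{multi}), the remaining terms have total norm at most $g_0q^{4r+2}/(1-q)$. We must find the operators $M_s$, approximately, inside the noise.

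{\em Approximation by plane waves.} Let $v_i=\sin\theta x_i$, so that $|v_i|\le\theta\le1$. For $|\alpha|\le r$,
\[
\x^\alpha=\theta^{-|\alpha|}\prod_i(\arcsin v_i)^{\alpha_i}.
\]
The Taylor coefficients of $\arcsin$ are nonnegative and sum to $\pi/2$. The right side is thus a power series in the $v_i$ whose coefficients are nonnegative and sum to at most $A=(\pi/2\theta)^r$. Truncate it at total degree $2r$. The error is at most $A\theta^{2r}=(\pi\theta/2)^r=:\varepsilon$. Expanding the sines, we obtain for each $M_s$ a real function
\[
\widetilde M_s=\sum_jc_je^{i\kk_j\cdot\x},\qquad\sum_j|c_j|\le A,\qquad|\kk_j|\le2r\theta,\qquad|\widetilde M_s-M_s|\le\varepsilon .
\]

Take $K\ge30/q^4$. Then $\varepsilon\le1$, $|\widetilde M_s|\le2$ and $|\widetilde M_s^2-M_s^2|\le3\varepsilon$. Replacing every $M_s$ by $\widetilde M_s$ changes the interaction by at most
\[
3Jw_0\varepsilon\lesssim g_0r^3(9\pi/60)^rq^{4r}\lesssim g_0q^{4r}
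\]
in the norm $\|\cdot\|_\times$. With $w=4w_0$, we have
\begin{equation}
H=W+\sum_{s=1}^Jw\,(\widetilde M_s/2)^2f_s,\qquad\|W\|_\times\lesssim g_0q^{4r}.
\label{Hsplit}
\end{equation}

{\em Extracting the flashes from the noise.} By the Cauchy-Schwarz inequality, the matrix $A\,\mathrm{diag}(|c_j|)-cc^\dagger$ is positive semidefinite. For $U=e^{i\mathbf p\cdot\x}$, it follows that
\[
A\sum_j|c_j|\,\D[e^{i(\mathbf p+\kk_j)\cdot\x}]-\D[U\widetilde M_s/2]
\]
is a local Lindblad dissipator. Average over $\mathbf p$ uniformly in the ball $|\mathbf p|\le1/\ell$. The first term becomes kick noise with a rate density of at most $A^2\ell^3$. Its support lies in $\ell|\kk|\le2r\theta\ell+1\le3r^{1/\nu}$. On that set, (\ref{tails}) gives $\Gamma\mu\ge\Gamma\mu_0e^{-(3b)^\nu r}$.

The noise therefore contains all $J$ terms $\gamma\,\mathbb E\,\D[U\widetilde M_s/2]$ simultaneously, with
\[
\gamma=\frac{\Gamma\mu_0e^{-(3b)^\nu r}}{JA^2\ell^3}\gtrsim\frac{g_0}{r^3}\left[\frac{4K^2}{\pi^2}e^{-(3b)^\nu}\right]^r .
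\]
The last step uses the hypothesis of (\ref{down}). The rest of the noise is a sum of local dissipators, which we take as $\mathcal L_0$.

{\em Applying Lemma~\ref{main}.} For $\gamma\ge w$, the flash terms in (\ref{convT}) and (\ref{convC}) are $\lesssim Jw^{3/2}\gamma^{-1/2}$. Here $J\lesssim r^3$ and $w\lesssim9^rg_0$. Choose $K$ large in terms of $q$, $b$ and $\nu$ only. For large $r$ we then have $\gamma\ge w$, and these terms are $\lesssim g_0q^{4r}$. Together with (\ref{Hsplit}), this proves (\ref{down}).

\subsection{Choosing the size of the polygon}

The conditions on $\Gamma$ in (\ref{up}) and (\ref{down}) read, respectively,
\[
L\le2r\big[(1-1/\nu)\ln r+\ln(\ell/K)\big],\qquad L\ge2r\big[(1-1/\nu)\ln r+\ln(K\ell)\big].
\]
Take the least $r$ that satisfies the first and the greatest $r$ that satisfies the second.

For $\nu>1$, both equal $[\frac\nu{2(\nu-1)}+o(1)]L/\ln L$, and $\theta\to0$. Multiplying by $4\ln(1/q)$ gives (\ref{law}). For $\nu=1$ and $\ell>K$, they equal $L/[2\ln(\ell/K)]+O(1)$ and $L/[2\ln(K\ell)]+O(1)$, and $\theta<1/K$. This gives (\ref{power}). \hfill$\square$

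\section{Optimal time in the presence of white force noise}\label{forceproof}

We prove Theorem~\ref{t2}. In our units $\Lambda=\lambda g_0u^2$, and $q\le\frac12$.

\subsection{Two protocols}

The hexagon has $\Gamma_3=0$ and $g_3\ge\frac{295}{32}g_0u^6$. Equation (\ref{achieve}) gives $1/T_*,\,\C\gtrsim g_0u^6$. A noiseless coupling $gZ\otimes Z$ yields $\beta g$ Bell pairs per unit time \cite{dur,childs}. This gives the lower bound in (\ref{const}), as in Ref.~\cite{pc}.

For the second protocol, put the source on the square ($n=2$) and the probe on two arms ($n=1$). Repeatedly test the projector $\Pi$ onto the source code, and discard the run if a test fails. On the square, $\Pi x_i\Pi=0$ and $\sum_ix_i^2=1$. In the limit of frequent tests, the run survives with probability $e^{-2\Lambda t}$ and the source qubit suffers no noise. The probe dephases at the rate $4\Lambda$. The coupling is $g=\sum h_{jl}\langle\omega_j^{(2)}\omega_l^{(1)}\rangle$, so (\ref{multi}) and (\ref{omega}) give
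\[
\tfrac94g_0u^3\le g\le16g_0u^3 .
\]

Start from $\ket{++}$ and stop at $t=1/(40\Lambda)$, so that $gt\le0.1$. Apart from the dephasing of the probe, the surviving state is $\cos gt\ket{++}+i\sin gt\ket{--}$. Apply to the source the filter $\tan(gt)\ket+\!\bra++\ket-\!\bra-$ \cite{bbps}. It commutes with that dephasing and succeeds with probability $2\sin^2gt$.

The output is the Bell state of Appendix~\ref{code}, with a phase flip on the probe of probability $(1-e^{-0.1})/2<0.05$. It has $S=\sqrt2(1+e^{-0.1})>2.69$ and a hashing yield above $0.7$. Counting the time spent on all failed runs, such pairs arrive at the rate
\[
\frac{2e^{-1/20}\sin^2gt}t\ge g^2t\ge\frac{g_0u^4}{8\lambda}.
\]
By Markov's inequality, a fixed duration $O(\lambda/g_0u^4)$ provides $2000$ pairs with probability at least $0.995$. Use the first $2000$ in the CHSH test, and return ``classical'' if fewer arrive. Hence $1/T_*,\,\C\gtrsim g_0u^4/\lambda$. The better of the two protocols gives the lower bounds in (\ref{twoterm}) and (\ref{twotermC}).

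\subsection{All strategies}

The bilinear term is $H_{11}=-g_0u^2(x_1y_1+x_2y_2+2x_3y_3)$. For real $\kappa$, continuous measurement and feedback realize the generator
\[
-i\kappa[x_iy_i,\cdot]+|\kappa|\big(\D[x_i]+\D[y_i]\big)
\]
as a limit of LOCC \cite{ktm}. We can thus place in $\mathcal L_0$ the term $H_{11}$, noise of strength $\Lambda_c=g_0u^2$, and the one-body terms $H_{j0}$ and $H_{0l}$.

Apply Lemma~\ref{squares} with $r=1$ to the other pairs with $\min(j,l)\le2$. They all have $j+l\ge3$, so we may take $J=40$ and $w=144g_0u^3$. Each $M_s$ is affine, with a gradient of length at most one. Since $\D[M_s]=-\frac12[M_s,[M_s,\cdot]]$ does not depend on the constant term, $\sum_i\D[x_i]-\D[M_s]$ is a dissipator. The unused noise therefore supplies all the flashes, with $U_s=1$ and
\[
\gamma=(\lambda-1)g_0u^2/20 .
\]
Any noise left over goes into $\mathcal L_0$. The remainder $W=\sum_{j,l\ge3}H_{jl}$ has $\|W\|_\times\le128g_0u^6$. Also $Jw^2/\gamma\lesssim g_0u^4/\lambda$ and $1+\ln^2(\gamma/w)\lesssim\ln^2(\lambda/u)$. Lemma~\ref{main} now gives the upper bounds in (\ref{twoterm}) and (\ref{twotermC}).

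\subsection{The constant at large separation}

The leading part of $W$ is $H_{33}=-20g_0u^6\langle\zeta(\x)^3\bar\zeta(\y)^3\rangle$, and the rest has norm $O(g_0u^7)$. On both sides replace $\zeta^3$ by $\zeta^3-P$, where
\[
P(\x)=\tfrac27x_3+\tfrac i5(x_1\cos\varphi+x_2\sin\varphi).
\]
This changes $H_{33}$ by real terms that are linear in $\x$ or in $\y$. They join the flash terms and increase $w$ by $O(g_0u^6)$.

On the unit sphere put $v=x_3^2$. Summing the squares of the four harmonics in $\varphi$ gives
\begin{align*}
\langle|\zeta^3-P|^2\rangle&=v\big(\tfrac52v-\tfrac{25}{14}\big)^2+\tfrac12(1-v)\big(\tfrac{15}4v-\tfrac{19}{20}\big)^2+\tfrac98v(1-v)^2+\tfrac1{32}(1-v)^3\\
&=\tfrac{25}{49}-(1-v)\Big[\tfrac5{16}\big(v-\tfrac27\big)^2+\tfrac{43}{19600}\Big]\le\tfrac{25}{49}.
\end{align*}
At an interior point $R\hat\x$, the function equals $R[R^2(\zeta^3-P)(\hat\x)-(1-R^2)P(\hat\x)]$. Since $\langle|P|^2\rangle\le\frac4{49}$, the same bound holds throughout the ball.

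The new remainder therefore has $\|W\|_\times\le g_0u^6[\frac{500}{49}+O(u)]$. At fixed $\Lambda$, $a$ and masses we have $\lambda\propto u^{-3}$, so the flash term in (\ref{convC}) is $O(g_0u^7\ln^2u)$. This proves the upper bound in (\ref{const}). \hfill$\square$

\end{document}
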